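\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\def\T{\mathrm{T}}
\def\ve{\varepsilon}
\def\R{\mathbb{R}}
\def\HH{\mathbb{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\allowdisplaybreaks

\title{\bf Inference under minimization with many covariates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minimization uses a biased coin to favor the assignment that reduces covariate imbalance. It is intended for experiments with too many covariates to stratify on, yet its inference theory has been confined to a fixed number of covariates. In that setting the asymptotic variance generally has no closed form and can exceed the variance under simple randomization. We show that both difficulties disappear when the number $p$ of covariates diverges. The covariates are continuous, may be dependent, and satisfy a Poincar\'e inequality and a moment condition on the score. Whenever $p\to\infty$ and $p=o(n)$, the unadjusted difference in means is asymptotically normal with the variance of the best linear regression adjustment, although the outcome regression may be nonlinear. The residual variance from an analysis of covariance gives a valid standard error. The results hold for every nondeterministic coin bias under pairwise assignment, and under one-at-a-time assignment when the covariates are symmetric. The condition $p=o(n)$ cannot be relaxed, and the theory extends to a diverging number of strata. The main tool is a contraction estimate for the imbalance process whose constants are free of both $n$ and $p$.
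\end{abstract}

\section{Introduction}

Covariate-adaptive randomization keeps the arms of an experiment comparable by letting each assignment depend on baseline covariates. For stratified designs, model-free inference is well understood \citep{Bugni2018}, and \cite{Xin2024} extended it to a diverging number of strata under the requirement that every stratum be balanced. The number of strata grows exponentially with the number of covariates, so this requirement leaves room for only $O(\log n)$ covariates. With more covariates, experimenters turn to minimization \citep{Pocock1975,Hu2012}, which applies the biased coin of \cite{Efron1971} to an aggregate measure of imbalance. Versions for continuous covariates assign units in pairs \citep{Qin2024} or one at a time \citep{Ma2024}.

Inference under minimization is far less developed, because the assignments are dependent in a complicated way. For a fixed number of covariates, valid tests are available under a linear outcome model \citep{Ma2020}. Without such a model, the asymptotic variance involves the invariant law of a Markov chain and generally has no closed form. \cite{Zhao2026} showed that, with a single normal covariate, the imbalance of a nonlinear function can have a variance 57\% above its value under simple randomization. This problem has motivated new designs in which the bias of the coin fades over time, at the cost of weaker balance \citep{Zhang2026}.

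However, minimization is most needed when the covariates are numerous, and there no limit theory is available. The same dependence led \cite{Xin2024} to leave minimization outside their results. The closest work is \cite{Tao2026}, who let the number $p$ of balanced features diverge. They obtained imbalance rates for minimization and a central limit theorem for the fading-bias designs. They left the imbalance of other covariates under minimization, and hence inference on the treatment effect, as an open problem, noting that the classical Markov chain tools lose their force in high dimensions.

This paper solves that problem for a broad class of continuous covariate distributions: (i) we determine the variance of the imbalance of any smooth function of the covariates, with an error bound that holds for every sample size; (ii) we prove asymptotic normality of the difference in means when $p\to\infty$ and $p=o(n)$, and give a consistent variance estimator; (iii) we allow a diverging number of strata at the same time.

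Our contributions are threefold. First, we show that high dimension simplifies minimization. The unknown term in the variance vanishes, so neither a modified design nor resampling is needed. Second, we cover the whole range $p=o(n)$, with no lower bound on how fast $p$ grows, and we show that no sequential pairwise design can go further. Third, we replace the classical ergodic tools by a gradient contraction estimate. It follows the approach of \cite{Bakry1985}, uses a modified norm in the spirit of \cite{Villani2009}, and yields variance bounds as in \cite{Joulin2010}. The new step is to obtain such an estimate for a discontinuous assignment rule whose stationary law is unknown. Our results concern continuous covariates. They do not settle the conjecture of \cite{Xin2024} on within-stratum balance for categorical factors.

\section{Setup and Assumptions}

\subsection{Setup}

The units $(Y_i(0),Y_i(1),X_i)$, $i=1,\ldots,n$, are independent and identically distributed, with potential outcomes $Y_i(a)$ and covariates $X_i\in\R^p$. Their law and the dimension $p$ may depend on $n$. Given assignments $A_i\in\{0,1\}$, we observe $Y_i=Y_i(A_i)$. The target is $\tau=E\{Y_i(1)-Y_i(0)\}$.

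Assignment proceeds in stages $t=1,\ldots,N$. Each stage has a vector $v_t$ and a sign $T_t$.
\begin{itemize}
\item In the \emph{pairwise design}, $n=2N$ and $v_t=X_{2t-1}-X_{2t}$. Unit $2t-1$ is treated if $T_t=1$, and unit $2t$ is treated if $T_t=-1$.
\item In the \emph{one-at-a-time design}, $n=N$, $v_t=X_t$ and $T_t=2A_t-1$.
\end{itemize}
The imbalance after stage $t$ is $D_t=\sum_{k\le t}T_kv_k$, with $D_0=0$. Minimization chooses the sign that makes $|D_t|$ smaller with a fixed probability $\lambda\in(1/2,1)$, and breaks ties by a fair coin. Thus, given the past and the current units, $T_t$ has mean
\begin{equation}\label{eq:coin}
-\theta\sgn\ip{D_{t-1}}{v_t},\qquad \theta=2\lambda-1\in(0,1).
\end{equation}
After whitening by a known covariance matrix, the pairwise design is the Mahalanobis procedure of \cite{Qin2024}. The one-at-a-time design is the procedure of \cite{Ma2024} with feature map $x\mapsto x$.

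We take $E(X_i)=0$. This is no restriction for the pairwise design. Let $Z_i=\{Y_i(1)+Y_i(0)\}/2$ and define
\[
\delta_i=Y_i(1)-Y_i(0)-\tau,\qquad \beta=\var(X_i)^{-1}\cov(X_i,Z_i),\qquad R_i=Z_i-E(Z_i)-\beta^\T X_i,
\]
\[
V_n=\var(\delta_i)+4\var(R_i).
\]
The covariates of stage $t$ are collected in $\xi_t$. In the pairwise design $\xi_t=(v_t,X_{2t-1}+X_{2t})$, and in the one-at-a-time design $\xi_t=v_t$. We write $\xi$ and $v$ for generic copies and $\mu$ for the law of $\xi$. The space $\HH$ consists of the weakly differentiable functions $g$ with $\|g\|_\HH^2=E\{g^2(\xi)+|\nabla g(\xi)|^2\}<\infty$. Throughout, $e$ is a unit vector, $\|\cdot\|_k$ is the $L^k$ norm, and $a\wedge b=\min(a,b)$.

\subsection{Assumptions}

The constant $K$ below does not depend on $n$ or $p$. The first group of assumptions concerns the outcomes.
\medskip

(A1) For $a\in\{0,1\}$, $E\{Y_i^4(a)\}\le K$.

(A2) The function $m(x)=E(Z_i\mid X_i=x)$ is weakly differentiable and $E|\nabla m(X_i)|^2\le K$.

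(A3) $\liminf_{n\to\infty}V_n>0$.

\begin{remark}
No outcome model is imposed. Assumption (A2) holds for every regression function with a bounded Lipschitz constant, whatever its nonlinearities and interactions. The errors may be heteroscedastic, and the treatment effect may vary with the covariates.
\end{remark}

The second group concerns the covariates.
\medskip

(B1) For every weakly differentiable and square integrable $g$, $\var\{g(X_i)\}\le K\,E|\nabla g(X_i)|^2$.

(B2) $X_i$ has a density $\exp(-U)$ with $U\in C^1(\R^p)$, and $\sup_eE\ip{e}{\nabla U(X_i)}^8\le K$.

(B3) If the one-at-a-time design is used, then $X_i$ and $-X_i$ have the same law, and for every $e$ the continuous density of $\ip{e}{X_i}$ is at least $1/K$ at zero.

\begin{remark}
Assumption (B1) is the Poincar\'e inequality. It limits the dependence among the covariates without requiring independence. Assumption (B2) is a smoothness condition on the density. Together they bound the eigenvalues of $\var(X_i)$ away from zero and infinity. The pairwise design needs no symmetry.
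\end{remark}

\section{Examples}

\begin{example}[Linear images of independent variables]
Let $X_i=LX_i^\circ$, where the singular values of $L$ are bounded away from zero and infinity. Suppose that the coordinates of $X_i^\circ$ are independent and satisfy the one-dimensional forms of (B1) and (B2) uniformly. They may be normal, logistic, or skewed finite mixtures of normals. Then (B1) holds by tensorization and (B2) by Rosenthal's inequality.
\end{example}

\begin{example}[Strongly log-concave covariates]
Suppose that the eigenvalues of $\nabla^2U$ lie in a fixed compact subset of $(0,\infty)$. Then (B1) follows from \cite{Brascamp1976}. The variable $\ip{e}{\nabla U(X_i)}$ is a centered Lipschitz function of $X_i$, which gives (B2). If $U$ is even, the projections of $X_i$ are symmetric and log-concave with bounded variance, so (B3) holds too.
\end{example}

\begin{example}[Binary factors with added noise]
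Let $B_i\in\{0,1\}^p$ have independent coordinates with arbitrary prevalences, so that there are $2^p$ strata. Run the pairwise design on $X_i=B_i+\sigma\omega_i$, where $\sigma>0$ is fixed and $\omega_i\sim\mathcal N(0,I)$ is generated by the experimenter. Assumption (B1) follows from \cite{Bardet2018} and tensorization, and (B2) from $\nabla U(X_i)=E(\omega_i\mid X_i)/\sigma$. Moreover, $\nabla m(X_i)=\cov(B_i,Z_i\mid X_i)/\sigma^2$, whose squared length is at most $\var(Z_i\mid X_i)/(4\sigma^4)$. Hence (A2) holds for every outcome that satisfies (A1). The variance $V_n$ here refers to regression on the noisy covariates.
\end{example}

\section{Covariate Imbalance}

For $g\in\HH$, let $S_N(g)=\sum_{t=1}^NT_tg(\xi_t)$. The imbalance $\sum_i(2A_i-1)f(X_i)$ of a function $f$ has this form in both designs. Let $g^\circ$ be the residual from the $L^2(\mu)$ projection of $g$ on the linear functions of $v$.

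\begin{theorem}\label{thm:imb}
Suppose that Assumptions (B1)--(B3) hold. There are an absolute constant $\gamma>0$ and constants $C$ and $p_0$, depending only on $K$ and $\lambda$, such that for all $p\ge p_0$, $N\ge1$, unit vectors $e$ and $g\in\HH$,
\begin{align}
E\ip{e}{D_N}^2&\le C(N\wedge p),\label{eq:lin}\\
\left|\frac1NE\{S_N^2(g)\}-E\{g^\circ(\xi)^2\}\right|&\le C\|g\|_\HH^2\left\{p^{-\gamma}+\left(1\wedge\frac pN\right)^{1/2}\right\}.\label{eq:nonlin}
\end{align}
\end{theorem}

\begin{remark}
Under simple randomization, $N^{-1}E\{S_N^2(g)\}=E\{g^2(\xi)\}$. By \eqref{eq:nonlin}, minimization removes the linear part of $g$ and asymptotically leaves the variance of the remainder unchanged. Letting $N\to\infty$ with $p$ fixed shows that the long-run variance inflation studied by \cite{Zhao2026} is at most $Cp^{-\gamma}\|g\|_\HH^2$. The proof gives $\gamma=1/792$, which we have not tried to optimize, so the bound is not meant for numerical use.
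\end{remark}

\begin{remark}
Summing \eqref{eq:lin} over coordinates gives $E|D_N|^2\le Cp^2$ for every $N$. Under weaker distributional assumptions, \cite{Tao2026} obtained the upper bound $O(n^\ve p^{2-\ve})$ for each $\ve>0$ and a lower bound of order $p^2$. The lower bound applies to all sequential rules, as the next proposition records.
\end{remark}

\begin{proposition}\label{prop:lower}
Suppose that Assumptions (B1)--(B3) hold and $p\ge p_0$. For any rule that chooses $T_t$ from the earlier signs, $\xi_1,\ldots,\xi_t$ and external randomization, $E|D_N|^2\ge c\,p(N\wedge p)$, where $c>0$ depends only on $K$.
\end{proposition}

\section{Difference-in-means}

Let $\hat\tau$ be the mean outcome of the treated units minus the mean outcome of the controls.

\begin{theorem}\label{thm:clt}
Suppose that Assumptions (A1)--(A3) and (B1)--(B3) hold, $p\to\infty$ and $p/n\to0$. Then, under either design,
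\[
\sqrt n\,(\hat\tau-\tau)/\sqrt{V_n}\xrightarrow{d}\mathcal N(0,1).
\]
\end{theorem}

\begin{remark}
The quantity $V_n$ does not depend on $\lambda$. It is the variance formula for optimal linear adjustment under simple randomization \citep{Lin2013}, and it never exceeds the unadjusted variance $\var(\delta_i)+4\var(Z_i)$. \cite{Tao2026} obtained the same limit for the fading-bias designs, with $p$ bounded by a power of $n$ strictly below one.
\end{remark}

\begin{remark}
The condition $p=o(n)$ is necessary for attaining $V_n$ in mean square. Consider any pairwise rule as in Proposition~\ref{prop:lower}, and let $j$ maximize $E(D_{N,j}^2)$. Let both potential outcomes equal $X_{ij}$ plus a common independent standard normal error. Then $nE(\hat\tau-\tau)^2-V_n=4E(D_{N,j}^2)/n\ge c(1\wedge p/n)$.
\end{remark}

\section{Variance Estimator}

Regress $Y_i$ on an intercept, $A_i$ and $X_i$ by least squares, and let $\mathrm{RSS}$ be the residual sum of squares. Put $\hat V_n=4\,\mathrm{RSS}/(n-p-2)$.

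\begin{theorem}\label{thm:est}
Suppose that Assumptions (A1), (A2) and (B1)--(B3) hold, $p\to\infty$ and $p/n\to0$. Then $\hat V_n-V_n\xrightarrow{P}0$. If (A3) also holds, the interval $\hat\tau\pm z_{1-\alpha/2}(\hat V_n/n)^{1/2}$ has asymptotic coverage exactly $1-\alpha$, where $z_{1-\alpha/2}$ is the standard normal quantile.
\end{theorem}

\section{Extension to Many Strata}

Suppose now that each unit also carries a stratum label $S_i\in\mathcal S_n$. The pairwise design is run separately within each stratum, and an unpaired last unit is assigned by a fair coin. Let $n(s)$ be the size of stratum $s$, and let $R_i$ now be the residual from the population regression of $Z_i$ on $(1,X_i)$ within the stratum of unit $i$. Let $\hat\tau(s)$ and $\hat V(s)$ be the estimators above, computed from the complete pairs in stratum $s$. Define
\[
\hat\tau_S=\frac2n\sum_{i=1}^n(2A_i-1)Y_i,\qquad V_{nS}=\var(\delta_i)+4E(R_i^2),
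\]
\[
\hat V_{nS}=\sum_{s:\,n(s)\ge4p}\frac{n(s)}n\left[\hat V(s)+\{\hat\tau(s)-\hat\tau_S\}^2\right].
\]

\begin{theorem}\label{thm:strata}
Suppose that Assumptions (A1), (A2), (B1) and (B2) hold conditionally on $S_i=s$ for every $s$, with a common $K$, and that $\liminf_nE(R_i^2)>0$. If $p\to\infty$ and $p|\mathcal S_n|/n\to0$, then
\[
\sqrt n\,(\hat\tau_S-\tau)/\sqrt{V_{nS}}\xrightarrow{d}\mathcal N(0,1),\qquad \hat V_{nS}-V_{nS}\xrightarrow{P}0.
\]
\end{theorem}

\begin{remark}
The stratum probabilities are arbitrary. The slopes in $V_{nS}$ are specific to each stratum, whereas the adjusted estimators of \cite{Xin2024} fit one slope vector of fixed dimension. Here the gain comes from the design alone.
\end{remark}

\section{Conclusion}

With a fixed number of covariates, minimization has an intractable variance that may exceed that of simple randomization. With many continuous covariates it acts as an exact linear adjustment to first order, and a standard regression supplies the standard error. This holds for all $p\to\infty$ with $p=o(n)$, and it persists within a diverging number of strata.

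Several questions remain. Our argument differentiates with respect to the covariates, so it does not cover categorical factors without added noise. For the same reason it does not cover one-at-a-time assignment with an intercept feature or with skewed covariates. Estimated Mahalanobis metrics, nonsmooth regression functions and the best exponent $\gamma$ also deserve study.

\appendix

\section{Proof of Main Results}

In both appendices, $c$ and $C$ are positive constants that depend only on $K$ and $\lambda$ and may change from line to line. We assume $p\ge p_0$, enlarging $p_0$ when needed. For $g\in L^2(\mu)$, put
\[
h_g(D)=E\{g(\xi)\sgn\ip{D}{v}\}.
\]
By \eqref{eq:coin}, the conditional mean of $T_tg(\xi_t)$ given the past is $-\theta h_g(D_{t-1})$. The law of $D_t$ is symmetric, so odd functions of $D_t$ have mean zero. The lemmas used below are proved in Appendix~\ref{app:aux}.

\subsection{Proof of Theorem~\ref{thm:imb}}

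\begin{proof}
Inequality \eqref{eq:lin} is \eqref{eq:poin} of Lemma~\ref{lem:var} with $F(D)=\ip{e}{D}$.

For \eqref{eq:nonlin}, assume $\|g\|_\HH=1$ and write $g=\ip{b}{v}+g^\circ$. By Lemma~\ref{lem:basic}(iii), $|b|\le C$ and $\|g^\circ\|_\HH\le C$. We have
\[
S_N(g)=M_N+\ip{b}{D_N}-\theta\sum_{t=0}^{N-1}h_{g^\circ}(D_t),
\]
where $M_N$ is a martingale with $E(M_N^2)=NE\{g^\circ(\xi)^2\}-\theta^2\sum_{t<N}E\{h^2_{g^\circ}(D_t)\}$. Put $\ve_N^2=(1\wedge p/N)+p^{-2\gamma}$. By \eqref{eq:lin} and Lemma~\ref{lem:drift}, the last two terms of $S_N(g)$ have second moments at most $CN\ve_N^2$. Also $|E(M_N^2)-NE\{g^\circ(\xi)^2\}|\le CN\ve_N^2$. Since $E(M_N^2)\le N$ and $\ve_N^2\le2$, the Cauchy--Schwarz inequality bounds the left side of \eqref{eq:nonlin} by $C\ve_N$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}

\begin{proof}
Let $x_t=E|D_t|^2$. Since $v_t$ is independent of $D_{t-1}$, Lemma~\ref{lem:basic}(iii) gives
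\[
x_t\ge x_{t-1}+E|v|^2-2E|\ip{D_{t-1}}{v_t}|\ge x_{t-1}+c_1p-C_1\sqrt{x_{t-1}}.
\]
Let $x^*=\{c_1p/(2C_1)\}^2$. If $x_{t-1}\le x^*$, then $x_t\ge x_{t-1}+c_1p/2$. For large $p$, the function $x-C_1\sqrt x$ is increasing on $[x^*,\infty)$, so $x_{t-1}\ge x^*$ implies $x_t\ge x^*$. Hence $x_N\ge(Nc_1p/2)\wedge x^*$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:clt}}

\begin{proof}
\textbf{Step 1.} We reduce the estimator to a sum over stages. Put $\zeta_i=2A_i-1$ and $\tilde Y_i=R_i+\zeta_i\delta_i/2$. Then
\begin{equation}\label{eq:model}
Y_i=E(Z_i)+\zeta_i\tau/2+\beta^\T X_i+\tilde Y_i .
\end{equation}
By (A1) and Lemma~\ref{lem:basic}, $|\beta|\le C$, and $R_i$, $\delta_i$ and $\ip{e}{X_i}$ have bounded fourth moments. With $\bar\zeta=n^{-1}\sum_i\zeta_i$,
\[
\hat\tau-\tau=\frac{2}{n(1-\bar\zeta^2)}\sum_{i=1}^n(\zeta_i-\bar\zeta)(\beta^\T X_i+\tilde Y_i).
\]
In the pairwise design $\bar\zeta=0$. In the other design the $T_t$ are martingale differences by symmetry, so $\bar\zeta=O_P(n^{-1/2})$. Chebyshev's inequality and Lemma~\ref{lem:lln} give $n^{-1}\sum_i(\beta^\T X_i+\tilde Y_i)=o_P(1)$. By \eqref{eq:lin}, $\sum_i\zeta_i\beta^\T X_i=\beta^\T D_N=O_P(\sqrt p)$. It therefore suffices to show that $2(nV_n)^{-1/2}\sum_i\zeta_i\tilde Y_i$ is asymptotically standard normal.

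\textbf{Step 2.} We separate a martingale. Write $\sum_i\zeta_i\tilde Y_i=\sum_t(T_tR_t^*+\delta_t^*)$. In the pairwise design, $R_t^*=R_{2t-1}-R_{2t}$ and $\delta_t^*=(\delta_{2t-1}+\delta_{2t})/2$. In the other design, $R_t^*=R_t$ and $\delta_t^*=\delta_t/2$. In both cases $NE(R_t^{*2}+\delta_t^{*2})=nV_n/4$.

Let $f(\xi_t)=E(R_t^*\mid\xi_t)$. Then $\|f\|_\HH\le C$ by (A2), and $E(fv)=0$ by the definition of $\beta$. The variables
\[
\eta_t=T_tR_t^*+\delta_t^*+\theta h_f(D_{t-1})
\]
are martingale differences with bounded fourth moments. By Lemma~\ref{lem:drift}, $\sum_{t<N}h_f(D_t)=o_P(\sqrt n)$.

\textbf{Step 3.} We evaluate the conditional variances. Their sum is
\begin{equation}\label{eq:qv}
\frac{nV_n}{4}-2\theta N\int g_*(\xi)\,\bar s_N(v)\,d\mu(\xi)-\theta^2\sum_{t<N}h_f^2(D_t),
\end{equation}
where $g_*(\xi_t)=E(R_t^*\delta_t^*\mid\xi_t)$ has $\|g_*\|_2\le C$, and $\bar s_N$ is defined in Lemma~\ref{lem:lln}. By Lemmas~\ref{lem:drift} and~\ref{lem:lln}, the last two terms of \eqref{eq:qv} have $L^1$ norm at most
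\begin{equation}\label{eq:qverr}
C(N^{5/6}p^{1/6}+p+N/p)=o(n).
\end{equation}
The fourth moments give the Lindeberg condition. The martingale central limit theorem \citep[Corollary 3.1]{Hall1980} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:est}}

\begin{proof}
Let $\mathbf X$ have rows $(1,X_i^\T,\zeta_i)$, and let $\tilde Y$ be the vector of the $\tilde Y_i$. By \eqref{eq:model},
\[
\mathrm{RSS}=|\tilde Y|^2-\tilde Y^\T\mathbf X(\mathbf X^\T\mathbf X)^{-1}\mathbf X^\T\tilde Y.
\]
Since $\tilde Y_i^2=R_i^2+\delta_i^2/4+\zeta_iR_i\delta_i$, Chebyshev's inequality and Lemma~\ref{lem:lln} give $|\tilde Y|^2/n-V_n/4\to0$ in probability.

Next we show that $|\mathbf X^\T\tilde Y|/n=o_P(1)$. The average of $(1,X_i^\T)R_i$ is centered and has second moment $O(p/n)$. The average of $\zeta_i\delta_i(1,X_i^\T)$ tends to zero by Lemma~\ref{lem:lln}. The average of $\zeta_i\tilde Y_i$ is $O_P(n^{-1/2})$ by Step 2 above.

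It remains to bound the smallest eigenvalue of $\mathbf X^\T\mathbf X/n$ from below. We use \citet[Theorem 1.1]{Oliveira2016}: for independent copies of a $d$-dimensional vector whose projections have uniformly comparable $L^4$ and $L^2$ norms, the sample second-moment matrix dominates $1-O_P(\sqrt{d/n})$ times its expectation. By Lemma~\ref{lem:basic}, this applies to the block of $(1,X_i^\T)$. The last diagonal entry is $1$. The off-diagonal block is $(\bar\zeta,D_N^\T/n)$, whose norm is $O_P(n^{-1/2}+p/n)$ by \eqref{eq:lin}. So the smallest eigenvalue exceeds $c$ with probability tending to one, and $\mathrm{RSS}/n=|\tilde Y|^2/n+o_P(1)$. The coverage statement follows from Theorem~\ref{thm:clt}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:strata}}

\begin{proof}
Let $\tau(s)$ and $V(s)$ be the values of $\tau$ and $V_n$ within stratum $s$. They are bounded, and $V_{nS}=E\{V(S_i)\}+\var\{\tau(S_i)\}$. Given the labels, the strata are independent. The decomposition in the proof of Theorem~\ref{thm:clt} gives
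\[
\frac n2(\hat\tau_S-\tau)=\frac12\sum_{i=1}^n\{\tau(S_i)-\tau\}+\sum_s\sum_t\eta_{st}+\sum_s\varrho_s.
\]
Here $\varrho_s$ collects the linear imbalance, the drift and the centered contribution of an unpaired unit. Given the labels, the $\varrho_s$ are independent and centered, with $E(\varrho_s^2)\le C\{p+n(s)p^{-2\gamma}\}$. Their sum is therefore $o_P(\sqrt n)$.

Arrange the $\eta_{st}$ in a single martingale, one stratum after another. By H\"older's inequality, the errors \eqref{eq:qverr} add up to at most
\[
C\{n^{5/6}(p|\mathcal S_n|)^{1/6}+p|\mathcal S_n|+n/p\}=o(n).
\]
So the conditional variances sum to $nE\{V(S_i)\}/4+o_P(n)$, and the martingale central limit theorem applies conditionally on the labels. The first term of the decomposition is a sum of bounded independent functions of the labels. Pass to a subsequence on which $E\{V(S_i)\}$ and $\var\{\tau(S_i)\}$ converge. Conditioning on the labels in the characteristic function then gives the asserted normal limit.

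For the variance estimator, choose $L_n\to\infty$ with $L_np|\mathcal S_n|=o(n)$. Strata with $n(s)<L_np$ contain $o(n)$ units in total. Whenever $n(s)\ge4p$, the conditional second moments of $\hat V(s)$ and $\hat\tau^2(s)$ are bounded by (A1). The consistency of $\hat\tau$ and $\hat V_n$ proved above holds along every sequence of laws with the same $K$, and it does not use (A3). Hence $\hat V(s)-V(s)$, $\hat\tau(s)-\tau(s)$ and $\hat\tau^2(s)-\tau^2(s)$ tend to zero in conditional $L^1$, uniformly over strata with $n(s)\ge L_np$. Therefore
\[
\hat V_{nS}=\frac1n\sum_i\left[V(S_i)+\{\tau(S_i)-\tau\}^2\right]+o_P(1)=V_{nS}+o_P(1).\qedhere
\]
\end{proof}

\section{Auxiliary Results}\label{app:aux}

Assumptions (B1)--(B3) are in force. For $D\ne0$, write
\[
r=|D|,\qquad u=D/r,\qquad \bar r=(r^2+p)^{1/2},\qquad \Pi=I-uu^\T.
\]
A subscript $t$ or $+$ means that the quantity is evaluated at $D_t$ or at $D_+=D+v$. Let $\partial_u$ be the derivative with respect to $v$ in direction $u$, with the rest of $\xi$ held fixed. Let $J$ be minus the $v$-gradient of the log density of $\xi$. Put $J_u=\ip{u}{J}$ and $\Sigma=E(vv^\T)$.

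\subsection{The law of the increments}

\begin{lemma}\label{lem:basic}
The following hold for both designs.
\begin{enumerate}
\item[(i)] The law $\mu$ is invariant under $v\mapsto-v$ and satisfies the Poincar\'e inequality with constant $2K$. Also $E(J_e^8)\le K$, and $E(\partial_eg)=E(gJ_e)$ whenever $g$, $\partial_eg$ and $gJ_e$ are integrable.
\item[(ii)] Every $1$-Lipschitz function $g$ satisfies $E\exp(|g-Eg|/C)\le2$.
\item[(iii)] The variable $\ip{e}{v}$ has a continuous density $q_e\le C$ with $q_e(0)\ge c$. Moreover, $E|\ip{e}{v}|\ge c$ and $cI\preceq\Sigma\preceq CI$.
\item[(iv)] For every $y\in\R^p$, $E|y+v|^{-6}\le C(|y|^2+p)^{-3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from exchangeability within a pair or from (B3), from tensorization of (B1), and from integration by parts. In the pairwise design, $J=\{\nabla U(X_1)-\nabla U(X_2)\}/2$. Part (ii) is a standard consequence of the Poincar\'e inequality \citep{Bobkov1997}.

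By (i), $q_e$ is absolutely continuous with $\int|q_e'|\le E|J_e|$, so $q_e\le C$. This gives the lower bounds on $E|\ip{e}{v}|$ and $\Sigma$. The upper bound on $\Sigma$ is the Poincar\'e inequality for linear functions. In the pairwise design, $q_e(0)$ is the integral of the squared density of $\ip{e}{X_1}$. That density has mass at least $3/4$ on an interval of length $4\sqrt K$, so $q_e(0)\ge c$. In the other design this bound is (B3).

For (iv), let $x=y+v$ and $\ve>0$. The vector field $x(|x|^2+\ve)^{-4}$ has divergence at least $(p-8)(|x|^2+\ve)^{-4}$. Integration by parts and H\"older's inequality give
\[
(p-8)E(|x|^2+\ve)^{-4}\le\|J\|_8\{E(|x|^2+\ve)^{-4}\}^{7/8}.
\]
Since $\|J\|_8\le C\sqrt p$, letting $\ve\to0$ gives $E|x|^{-8}\le Cp^{-4}$. This proves (iv) when $|y|^2\le p$. Otherwise, (ii) shows that the event $|x|<|y|/2$ has probability at most $2\exp(-c|y|)$. H\"older's inequality then gives $E|x|^{-6}\le64|y|^{-6}+C\exp(-c|y|/4)\le C|y|^{-6}$.
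\end{proof}

By (i) and \eqref{eq:coin}, $D_t$ is a Markov chain with transition operator
\[
PF(D)=E_DF(D+v)=E\{F(D+v)(1-\theta\sgn\ip{D}{v})\}.
\]
The density of $E_D$ with respect to $\mu$ lies between $1-\theta$ and $2$. Hence the Poincar\'e inequality and the moment bounds above also hold under $E_D$, with different constants. The operator $P$ commutes with $D\mapsto-D$, so the law of $D_t$ is symmetric. Also $D_t\ne0$ almost surely for $t\ge1$.

\subsection{Differentiating the coin}

For $b>0$, let $\varphi_b(x)=\tanh(x/b)$ and $\Psi_{g,b}(u)=E\{\varphi_b'(\ip{u}{v})\,g(\xi)\,v\}$. Since $q_u\le C$,
\begin{equation}\label{eq:smooth}
E|\varphi_b(\ip{u}{v})-\sgn\ip{u}{v}|^k\le Cb\qquad(k\ge1).
\end{equation}

\begin{lemma}\label{lem:coin}
For $g\in\HH$, the limit $\Psi_g(u)=\lim_{b\to0}\Psi_{g,b}(u)$ exists. It is linear in $g$, jointly continuous in $(g,u)$, and orthogonal to $u$. Moreover,
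\[
\nabla h_g(D)=\frac{\Psi_g(u)}{r},\qquad|\Psi_g(u)|\le C\|\nabla g\|_2,\qquad|\Psi_g(u)-\Psi_{g,b}(u)|\le Cb^{1/4}\|g\|_\HH.
\]
The matrix $H=H(u)$ defined by $Ha=\Psi_{\ip{a}{v}}(u)$ is symmetric and satisfies $c\Pi\preceq H\preceq C\Pi$.
\end{lemma}

\begin{proof}
Integration by parts in direction $u$ gives
\[
\ip{e}{\Psi_{g,b}(u)}=E\left[\varphi_b(\ip{u}{v})\left\{g\ip{e}{v}J_u-\ip{e}{v}\partial_ug-\ip{e}{u}g\right\}\right].
\]
By H\"older's inequality, the expression in braces has $L^{4/3}$ norm at most $C\|g\|_\HH$. With \eqref{eq:smooth}, this proves that the limit exists, that it is continuous and bounded by $C\|g\|_\HH$, and that the approximation bound holds.

The gradient of $D\mapsto E\{g\varphi_b(\ip{D}{v})\}$ is $\Psi_{g,b/r}(u)/r$. It converges locally uniformly away from zero, which gives the formula for $\nabla h_g$. The function $h_g$ is constant along rays, so $\Psi_g(u)\perp u$. By symmetry $h_1=0$. Hence $\Psi_g=\Psi_{g-Eg}$, and the Poincar\'e inequality gives $|\Psi_g|\le C\|\nabla g\|_2$.

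Finally, $H=\lim_{b\to0}E\{\varphi_b'(\ip{u}{v})vv^\T\}$ is symmetric and bounded, with range orthogonal to $u$. Let $e\perp u$. Take a smooth $\psi$ with values in $[0,1]$ that equals $1$ on $[-x_0,x_0]$ and vanishes outside $[-2x_0,2x_0]$. Since $\partial_u\psi(\ip{e}{v})=0$,
\[
E\{\varphi_b'(\ip{u}{v})\psi(\ip{e}{v})\}=E\{\varphi_b(\ip{u}{v})\psi(\ip{e}{v})J_u\}\le C\sqrt{x_0}.
\]
Also $x^2\ge x_0^2\{1-\psi(x)\}$. Therefore $\ip{e}{He}\ge x_0^2\{2q_u(0)-C\sqrt{x_0}\}$, which is at least $c$ for a small constant $x_0$.
\end{proof}

\subsection{Contraction}

Let $\mathcal C$ be the class of functions $F$ on $\R^p$ that are continuously differentiable away from zero and for which $|F|/(1+r)$ and $|\nabla F|/(1+1/r)$ are bounded. It contains $h_g$ for every $g\in\HH$.

For $F\in\mathcal C$, Lemma~\ref{lem:basic}(iv) gives the uniform integrability needed for $y\mapsto F(y+\cdot)$ to be continuous into $\HH$ and continuously differentiable into $L^2(\mu)$. Hence, by Lemma~\ref{lem:coin}, the function $EF(y+v)-\theta h_{F(y+\cdot)}(D)$ has jointly continuous partial derivatives in $y$ and in $D\ne0$. Setting $y=D$ shows that $PF\in\mathcal C$ and
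\begin{equation}\label{eq:grad}
\nabla PF(D)=E_D\nabla F(D+v)-\frac{\theta}{r}\Psi_{F(D+\cdot)}(u).
\end{equation}
The second term will produce contraction orthogonally to $u$, but none along $u$. To recover the radial direction, we use the fact that $u$ rotates at each step. For $\ve\in(0,1]$, define
\[
\Gamma F=|\nabla F|^2+\ve|\Pi\nabla F|^2.
\]

\begin{lemma}\label{lem:step}
There are constants $r_0$ and $C_0$ with the following property. For each $M\ge1$ there are $c_0,\ve_0>0$, depending also on $M$, such that for $\ve\le\ve_0$, $F\in\mathcal C$ and $D\ne0$,
\[
\Gamma(PF)(D)\le\kappa(D)\,P(\Gamma F)(D),\qquad
\kappa(D)=\begin{cases}C_0/r^2,&r<r_0,\\1-c_0\ve/p,&r_0\le r\le Mp,\\1+C_0\ve^2/p,&r>Mp.\end{cases}
\]
\end{lemma}

\begin{proof}
Fix $D$. Write
\[
\nabla F(D_+)=a+z,\qquad E_Dz=0,\qquad G=E_D|z|^2,\qquad a=\alpha u+a_\perp,\quad a_\perp\perp u,
\]
and put $Q=|a|^2+\ve|a_\perp|^2$. Note that $|a|^2+G\le P(\Gamma F)\le2(|a|^2+G)$.

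\textbf{Step 1.} We bound $\Gamma(PF)$ from above. The function $v\mapsto F(D+v)-\ip{a}{v}$ has gradient $z$, and $E|z|^2\le G/(1-\theta)$. By \eqref{eq:grad} and Lemma~\ref{lem:coin},
\[
\nabla PF(D)=\alpha u+(I-\theta H/r)a_\perp+\varrho,\qquad\varrho\perp u,\qquad|\varrho|\le C\sqrt G/r.
\]
This proves the claim for $r<r_0$, whatever the constant $r_0$. If $r_0$ is large and $r\ge r_0$, then $|(I-\theta H/r)a_\perp|\le(1-c/r)|a_\perp|$. Also
\[
2|a_\perp||\varrho|+|\varrho|^2\le G/8+C|a_\perp|^2/r^2.
\]
After enlarging $r_0$, we obtain
\begin{equation}\label{eq:upper}
\Gamma(PF)\le Q-c|a_\perp|^2/r+G/4.
\end{equation}

\textbf{Step 2.} We bound $P(\Gamma F)=|a|^2+G+\ve E_D|\Pi_+(a+z)|^2$ from below. We have
\[
|\Pi_+u|=|\Pi v|/r_+,\qquad\ip{u_+}{a_\perp}=\ip{v}{a_\perp}/r_+.
\]
By H\"older's inequality and Lemma~\ref{lem:basic}(ii) and (iv),
\begin{equation}\label{eq:angles}
E_D|\Pi_+u|^2\le Cp/\bar r^2,\qquad E_D\ip{u_+}{a_\perp}^2\le C|a_\perp|^2/\bar r^2.
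\end{equation}
The variable $|\Pi v|$ has bounded variance and second moment at least $c(p-1)$. Hence $E_D|\Pi v|\ge c\sqrt p$, and
\[
E_D|\Pi_+u|^2\ge(E_D|\Pi v|)^2/E_D(r_+^2)\ge cp/\bar r^2.
\]
Now expand
\[
|\Pi_+a|^2=\alpha^2|\Pi_+u|^2-2\alpha\ip{u}{u_+}\ip{u_+}{a_\perp}+|a_\perp|^2-\ip{u_+}{a_\perp}^2
\]
to obtain
\[
E_D|\Pi_+a|^2\ge|a_\perp|^2+c\alpha^2p/\bar r^2-C|\alpha||a_\perp|/\bar r-C|a_\perp|^2/\bar r^2.
\]
For the cross term, $E_Dz=0$ gives $E_D\ip{\Pi_+a}{z}=E_D\ip{(\Pi_+-\Pi)a}{z}$. Here $(\Pi_+-\Pi)a=\alpha\Pi_+u-\ip{u_+}{a_\perp}u_+$. By \eqref{eq:angles},
\[
2\ve|E_D\ip{\Pi_+a}{z}|\le G/4+C\ve^2(\alpha^2p+|a_\perp|^2)/\bar r^2.
\]
Dropping the nonnegative term $\ve E_D|\Pi_+z|^2$, we find for small $\ve$ that
\begin{equation}\label{eq:lower}
P(\Gamma F)\ge Q+\frac{3G}4+\frac{c\ve\alpha^2p}{\bar r^2}-\frac{C\ve|\alpha||a_\perp|}{\bar r}-\frac{C\ve|a_\perp|^2}{\bar r^2}.
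\end{equation}

\textbf{Step 3.} Subtract \eqref{eq:upper} from \eqref{eq:lower} and use $r\le\bar r$. For small $\ve$, the gain $c|a_\perp|^2/\bar r$ absorbs the last term of \eqref{eq:lower}. It also absorbs the preceding term, at a cost of $C\ve^2\alpha^2/\bar r$. Thus, for $r\ge r_0$,
\[
P(\Gamma F)-\Gamma(PF)\ge\frac G2+\frac{c|a_\perp|^2}{\bar r}+\frac{c\ve\alpha^2p}{\bar r^2}-\frac{C\ve^2\alpha^2}{\bar r}.
\]
If $r\le Mp$, then $\bar r\le(M+1)p$. For $\ve\le\ve_0$, the right side is then at least $2c_0\ve(|a|^2+G)/p$. If $r>Mp$, it is at least $-C\ve^2|a|^2/p$.
\end{proof}

For a vector-valued function, $|\nabla F|$ denotes the Frobenius norm of the Jacobian.

\begin{lemma}\label{lem:var}
Let $F,F_1,\ldots,F_N$ be vector-valued functions with components in $\mathcal C$. Then
\begin{equation}\label{eq:sum}
E\left|\sum_{t=1}^N\{F_t(D_t)-EF_t(D_t)\}\right|^2\le C\sum_{k=1}^N\left[\sum_{t=k}^N\exp\{-c(t-k)/p\}\,\|\nabla F_t(D_t)\|_4\right]^2.
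\end{equation}
In particular,
\begin{equation}\label{eq:poin}
E|F(D_N)-EF(D_N)|^2\le C(N\wedge p)\|\nabla F(D_N)\|_4^2.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} We construct a Lyapunov function. Put $\tilde r=(r^2+p^2)^{1/2}$ and $\Delta=\tilde r_+-\tilde r$. Then $|\Delta|\le|v|$ and $\Delta\le(2\ip{D}{v}+|v|^2)/(2\tilde r)$. Since $E_D\ip{D}{v}=-\theta rE|\ip{u}{v}|\le-cr$, we have
\[
E_D\Delta\le(Cp-cr)/\tilde r.
\]
So $E_D\Delta\le C$ everywhere, and we can fix $M\ge1$ such that $E_D\Delta\le-c$ for $r>Mp$.

Let $\nu=\ve^{3/2}$ and $W_0=\exp(\nu\tilde r/p)$. We use the inequality $\exp(x)\le1+x+x^2\exp|x|$ and the bound $E_D\{|v|^2\exp(|v|/p)\}\le Cp$, which follows from Lemma~\ref{lem:basic}(ii). For small $\ve$, they give
\begin{equation}\label{eq:lyap}
PW_0\le(1+C\nu/p)W_0\ \text{ everywhere},\qquad PW_0\le(1-c\nu/p)W_0\ \text{ for }r>Mp.
\end{equation}
Now fix $\ve\le\ve_0$ so small that $C\nu\le c_0\ve/4$ and $C_0\ve^2\le c\nu/8$, with $c$ and $C$ as in \eqref{eq:lyap}.

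Let $W=W_0+Br^{-4}1\{r<r_0\}$, where $B$ is a constant. By Lemma~\ref{lem:basic}(iv), $PW\le PW_0+CB/p^2$. For $p\ge p_0(B)$, it follows that $PW\le C_2$ on $\{r<r_0\}$, with $C_2$ independent of $B$. Take $B=2C_0^2C_2$, so that $\kappa^2PW\le W/2$ on that set. In the other two regions of Lemma~\ref{lem:step}, we use \eqref{eq:lyap} and the choice of $\ve$. Altogether, for $p\ge p_0$,
\begin{equation}\label{eq:fk}
\kappa^2PW\le(1-c/p)W\qquad(D\ne0).
\end{equation}
By \eqref{eq:lyap}, we also have $PW_0\le(1-c/p)W_0+C/p$. Hence $\sup_{k\ge1}EW(D_k)\le C$.

\textbf{Step 2.} Iterate Lemma~\ref{lem:step} and sum over the components of $F$. For $k\ge1$ and $j\ge0$,
\[
|\nabla P^jF(D_k)|^2\le2E\left\{\prod_{l=k}^{k+j-1}\kappa(D_l)\,|\nabla F(D_{k+j})|^2\,\Bigm|\,D_k\right\}.
\]
By \eqref{eq:fk} and $W\ge1$, the product has second moment at most $(1-c/p)^jEW(D_k)$. The Cauchy--Schwarz inequality gives
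\begin{equation}\label{eq:contr}
\|\nabla P^jF(D_k)\|_2\le C\exp(-cj/p)\,\|\nabla F(D_{k+j})\|_4.
\end{equation}

\textbf{Step 3.} Let $\chi_k=\sum_{t=k}^NP^{t-k}F_t$. The centered sum in \eqref{eq:sum} equals $\sum_{k=1}^N\{\chi_k(D_k)-P\chi_k(D_{k-1})\}$, a sum of martingale differences. By the Poincar\'e inequality under $E_{D_{k-1}}$, the $k$th term has second moment at most $C\|\nabla\chi_k(D_k)\|_2^2$. Now \eqref{eq:contr} gives \eqref{eq:sum}. Taking $F_N=F$ and all other $F_t=0$ gives \eqref{eq:poin}.
\end{proof}

\subsection{The nonlinear drift is negligible}

\begin{lemma}\label{lem:radius}
For $t\ge1$, $\|1/r_t\|_6\le C\{p(t\wedge p)\}^{-1/2}$.
\end{lemma}

\begin{proof}
Let $L(D)=\exp(-c_2r^2/p)$, and let $c_1$ and $c_2$ be small constants. Suppose first that $r\le c_1p$. The variable $x=(r_+^2-r^2)/p=(2\ip{D}{v}+|v|^2)/p$ satisfies
\[
E_Dx\ge c,\qquad E_Dx^4\le C,\qquad x\ge-2|\ip{u}{v}|.
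\]
A second-order expansion and Lemma~\ref{lem:basic}(ii) give $E_D\exp(-c_2x)\le1-cc_2+Cc_2^2$. Hence $PL\le(1-c)L$. If instead $r>c_1p$, then $r_+\ge r+\ip{u}{v}\ge c_1p/2$ outside an event of probability $C\exp(-cp)$. Hence $PL\le C\exp(-cp)$.

It follows that $EL(D_t)\le C\exp\{-c(t\wedge p)\}$. By Markov's inequality, for a small $c_3>0$, the event $r_t^2\le c_3p(t\wedge p)$ has probability at most $C\exp\{-c(t\wedge p)\}$. Since $\bar r_t^2\ge p$, we get $E\bar r_t^{-6}\le C\{p(t\wedge p)\}^{-3}$. Finally, $Er_t^{-6}\le CE\bar r_{t-1}^{-6}$ by Lemma~\ref{lem:basic}(iv), and $\bar r_0^{-6}=p^{-3}$.
\end{proof}

We record two consequences. First, if $|\nabla F|\le1/r$, then for every $k\ge1$,
\begin{equation}\label{eq:crude}
\sum_{t\ge k}\exp\{-c(t-k)/p\}\,\|\nabla F(D_t)\|_4\le C.
\end{equation}
Second, if $|\nabla F(D)|\le\omega(u)/r$ and $t\ge p$, then H\"older's inequality and \eqref{eq:poin} give
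\begin{equation}\label{eq:sphere}
\|\nabla F(D_t)\|_4\le\frac Cp\|\omega(u_t)\|_{12},\qquad E|F(D_t)-EF(D_t)|^2\le\frac Cp\|\omega(u_t)\|_{12}^2.
\end{equation}

\begin{lemma}\label{lem:drift}
Let $\|f\|_\HH\le1$ and $E(fv)=0$, and put $\gamma=1/792$. Then
\[
E\left\{\sum_{t=0}^{N-1}h_f(D_t)\right\}^2\le C(N\wedge p+Np^{-2\gamma}),\qquad\sum_{t=0}^{N-1}E\{h_f^2(D_t)\}\le C(N\wedge p+N/p).
\]
\end{lemma}

\begin{proof}
The function $h_f$ is odd, with $|h_f|\le1$ and $|\nabla h_f|\le C/r$. The second bound follows from \eqref{eq:sphere}. For the first, we show that $\Psi_f(u_t)$ is small when $t\ge p$. Fix $b\in(0,1]$ and put $\phi=\varphi_b'$. This is an even function with $|\phi'|\le Cb^{-2}$ and $|\phi''|\le Cb^{-3}$. Let $F(D)=\Psi_{f,b}(u)$.

\textbf{Step 1.} We bound the mean of $F(D_t)$. Applying \eqref{eq:sphere} to the odd function $\ip{e}{u}$ gives $E\ip{e}{u_t}^2\le C/p$ for every $e$. So the nonrandom function $\bar\phi(x)=E\phi(\ip{u_t}{x})$ has Lipschitz constant at most $Cb^{-2}p^{-1/2}$. Because $E(fv)=0$,
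\[
\ip{e}{EF(D_t)}=E\left[\{\bar\phi(v)-E\bar\phi(v)\}f\ip{e}{v}\right].
\]
H\"older's inequality and Lemma~\ref{lem:basic}(ii) give $|EF(D_t)|\le Cb^{-2}p^{-1/2}$.

\textbf{Step 2.} We bound the fluctuation of $F(D_t)$. Let $\ell(u)=E\{\phi'(\ip{u}{v})f\}$. This function is odd and bounded by $Cb^{-2}$, and its gradient in $D$ is at most $Cb^{-3}/r$. By \eqref{eq:sphere}, $E\ell^2(u_t)\le Cb^{-6}/p$. Hence
\[
\|\ell(u_t)\|_{12}^2\le C(b^{-26}/p)^{1/6}\le Cb^{-5}p^{-1/6}.
\]
The Jacobian of $F$ is
\[
\frac1r\left[E\{\phi'(\ip{u}{v})f\,(vv^\T-\Sigma)\}+\ell(u)\Sigma\right]\Pi.
\]
For a symmetric matrix $B$ of Frobenius norm one, the Poincar\'e inequality gives $\var(v^\T Bv)\le CE|Bv|^2\le C$. By duality, the first matrix in brackets has Frobenius norm at most $Cb^{-2}$. The second has Frobenius norm at most $C\sqrt p\,|\ell(u)|$. By \eqref{eq:sphere},
\[
E|F(D_t)-EF(D_t)|^2\le\frac Cp\left\{b^{-4}+p\|\ell(u_t)\|_{12}^2\right\}\le Cb^{-5}p^{-1/6}.
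\]

\textbf{Step 3.} Combining the two steps with Lemma~\ref{lem:coin} gives
\[
E|\Psi_f(u_t)|^2\le C(b^{1/2}+b^{-5}p^{-1/6}).
\]
With $b=p^{-1/33}$, the right side is $Cp^{-1/66}$. Since $|\Psi_f|\le C$, we get $\|\Psi_f(u_t)\|_{12}\le Cp^{-\gamma}$. So $\|\nabla h_f(D_t)\|_4\le Cp^{-1-\gamma}$ for $t\ge p$, by \eqref{eq:sphere}.

Now apply \eqref{eq:sum} with every $F_t=h_f$, noting that $h_f(D_0)=0$. The inner sum is at most $Cp^{-\gamma}$ for $k\ge p$, and at most $C$ for $k<p$ by \eqref{eq:crude}. This proves the first bound.
\end{proof}

\begin{lemma}\label{lem:lln}
Let $\bar s_N(x)=N^{-1}\sum_{t=0}^{N-1}\sgn\ip{D_t}{x}$. Then
\[
E\int\bar s_N^2(v)\,d\mu\le C(p/N)^{1/3}.
\]
Consequently, let $\Lambda_t$ be a function of the covariates and potential outcomes of stage $t$, the same function for every $t$. Suppose that $\Lambda_t$ has dimension at most $p+1$ and $\sup_e\|\ip{e}{\Lambda_t}\|_2\le C$. If $p/N\to0$, then $|N^{-1}\sum_{t=1}^NT_t\Lambda_t|\to0$ in probability.
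\end{lemma}

\begin{proof}
For fixed $x$, the function $D\mapsto\varphi_b(\ip{u}{x})$, set to zero at $D=0$, is odd and has gradient at most $|x|/(br)$. By \eqref{eq:sum} and \eqref{eq:crude}, its average over $D_0,\ldots,D_{N-1}$ has second moment at most $C|x|^2/(Nb^2)$. Integrating over $x$ and using \eqref{eq:smooth}, we get
\[
E\int\bar s_N^2(v)\,d\mu\le C\{p/(Nb^2)+b\}.
\]
Take $b=(p/N)^{1/3}$.

For the last claim, subtract from each $T_t\Lambda_t$ its conditional mean given the past. The average of the resulting martingale differences has second moment $O(p/N)$. The average of the conditional means is $-\theta\int E(\Lambda_1\mid\xi_1=\xi)\,\bar s_N(v)\,d\mu(\xi)$. Its length is at most $C\|\bar s_N\|_{L^2(\mu)}$, which tends to zero in probability.
\end{proof}

\end{document}
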